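\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=2.3cm]{geometry}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Fr}{\mathcal{F}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}

\title[Heights and turns of the deterministic Manhattan walk]
{Heights and turns of the deterministic walk\\ on the randomly oriented Manhattan lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

{\footnotesize\noindent{\slshape{\bfseries Abstract.}
Orient the horizontal and vertical lines of $\Z^2$ by independent fair coins, and let a walker repeatedly move by the sum of the two unit arrows at its position. Collevecchio, Hamza and Tournier proved that, almost surely, the walker ends up oscillating between two vertices. We give a short proof of their theorem. It rests on the observation that a height function goes up by one at each left turn of the walker and down by one at each right turn. A cycle with more than two vertices would therefore be a simple polygon with total turning zero, which is impossible. We also recover the finiteness of the basins of attraction, and bound the probability of reaching distance $n$ by $Ce^{-cn^{1/3}}$, in agreement with the known lower bound.}\par}
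\bigskip

\section{Introduction}

The randomly oriented Manhattan lattice is a random environment in which a single coin fixes the direction of a whole line, so that correlations do not decay along the axes. Several kinds of motion have been considered on it. The walk that picks one of its two outgoing edges at random was studied by Ledger, T\'oth and Valk\'o~\cite{LTV}, who obtained superdiffusive bounds, and was recently shown to be transient by Bou-Rabee and Peres~\cite{BP}. Taking horizontal and vertical edges in turn produces the contours of corner percolation. Pete~\cite{Pete} identified these as level lines of a height function, and deduced that they are almost surely finite cycles.

This note concerns the walk that takes the horizontal and the vertical step at once. It was introduced by Collevecchio, Hamza and Tournier~\cite{CHT}, who proved that it almost surely ends in a cycle of length two. Most of their proof, which is the only one we know of, is spent on excluding longer cycles. They first delete alternating patterns from the environment and check that cycles survive the deletion. They then count two types of faces, sources and traps, inside a hypothetical cycle. An induction by local surgeries on an auxiliary graph gives one more source than traps, whereas an inventory of the starts, ends and merges of paths gives equal numbers.

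We replace all of these steps by a one-line identity, Lemma~\ref{lem:turn}: along the walk, the increments of the height are the turns. The only geometric fact needed after that is the formula for the sum of the angles of a polygon. The environment is not modified, and there is no auxiliary graph, induction or list of local configurations.

Let us indicate what is borrowed. Our height is a local average of that of Pete~\cite{Pete}, taken in the form given by Ren and Zhang~\cite[Section~2.1]{RZ}. The latter authors also count the left and right turns of corner percolation loops, for a different purpose. Summing a telescoping quantity over an orbit is a classical way of proving that the period is two, see Goles and Olivos~\cite{GO}. On the probabilistic side, the trapping mechanism, the use of mass transport and the comparison with a random walk in a strip all come from~\cite{CHT}. We shorten that part by conditioning at a fixed vertical line instead of at successive renewal times. None of our proofs invokes a result from these papers.

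\subsection{Model and main results}

Let $U=(U_y)_{y\in\Z}$ and $V=(V_x)_{x\in\Z}$ consist of mutually independent uniform signs in $\{-1,+1\}$. The sign $U_y$ directs \emph{row} $y$, that is $\Z\times\{y\}$, and $V_x$ directs \emph{column} $x$, that is $\{x\}\times\Z$. Write $\omega$ for the directed graph on $\Z^2$ in which the unique edge out of $(x,y)$ leads to $(x+U_y,y+V_x)$. The walk $Z_n=(X_n,Y_n)$ follows these edges from the origin:
\[
Z_0=(0,0),\qquad Z_{n+1}=Z_n+(U_{Y_n},V_{X_n})\quad(n\ge0).
\]
Our purpose is to reprove the main theorem of~\cite{CHT}.

\begin{theorem}[{\cite[Theorem~1]{CHT}}]\label{thm:main}
With probability one, $Z_{n+2}=Z_n$ for all sufficiently large $n$.
\end{theorem}

A \emph{cycle} of length $p$ is a list of $p$ distinct vertices, each of which leads to the next by an edge of $\omega$, with the last leading to the first. Necessarily $p\ge2$. A cycle is a \emph{trap} if $p=2$, and is \emph{nontrivial} otherwise. A few more lines give the version of the theorem for the whole graph, where components are taken regardless of edge directions.

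\begin{theorem}[{\cite[Theorem~2]{CHT}}]\label{thm:components}
With probability one, all components of $\omega$ are finite, and there is exactly one trap in each.
\end{theorem}

The argument also has a quantitative by-product.

\begin{theorem}\label{thm:tail}
There are constants $c,C>0$ such that, for every $n\ge1$,
\[
\P\Big(\sup_{i\ge0}\|Z_i\|_\infty\ge n\Big)\le Ce^{-cn^{1/3}}.
\]
\end{theorem}

In \cite[Theorem~4]{CHT}, this probability is bounded above with the exponent $1/4$ and below with the exponent $1/3$. The exponent in Theorem~\ref{thm:tail} is thus optimal.

\subsection{Organization of the paper}

Section~\ref{sec:cycles} is deterministic and rules out nontrivial cycles. Section~\ref{sec:bounded} shows that the walk is bounded and concludes the proofs of Theorems~\ref{thm:main} and~\ref{thm:components}. Section~\ref{sec:tail}, which is not needed for them, contains the proof of Theorem~\ref{thm:tail}.

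\section{Absence of nontrivial cycles}\label{sec:cycles}

Throughout this section, $U$ and $V$ are arbitrary sequences of signs.

\begin{proposition}\label{pro:cycles}
Every cycle of $\omega$ has length two.
\end{proposition}

The plan is to compute in two ways the number of left turns minus the number of right turns of a nontrivial cycle. The height function gives $0$, and the sum of the angles gives $\pm4$.

\subsection{Height identity}

\begin{definition}
The \emph{height} of a vertex is $H(x,y)=F(x)-G(y)$, where $F(0)=G(0)=0$ and, for all $x,y\in\Z$,
\[
F(x+1)-F(x)=\frac{V_x+V_{x+1}}2,\qquad G(y+1)-G(y)=\frac{U_y+U_{y+1}}2.
\]
\end{definition}

\begin{lemma}\label{lem:turn}
Let $z,z',z''$ be consecutive vertices of a path in $\omega$, with steps $z'-z=(u,v)$ and $z''-z'=(u',v')$. Then
\[
H(z')-H(z)=\frac{uv'-vu'}2 .
\]
This number is $+1$ if the path turns left at $z'$, $-1$ if it turns right, and $0$ if it goes straight or reverses.
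\end{lemma}

\begin{proof}
Write $z=(x,y)$, so that $(u,v)=(U_y,V_x)$ and $(u',v')=(U_{y+v},V_{x+u})$. For either sign of $u$ we have $F(x+u)-F(x)=u(V_x+V_{x+u})/2$, and likewise for $G$. Hence
\[
H(z')-H(z)=u\,\frac{v+v'}2-v\,\frac{u+u'}2=\frac{uv'-vu'}2 .
\]
Both steps have length $\sqrt2$, so this half determinant is the sine of the angle from the first step to the second. That angle is a multiple of $\pi/2$.
\end{proof}

\subsection{Angle count}

Recall from elementary geometry that the interior angles of a simple polygon with $p$ vertices add up to $(p-2)\pi$, flat angles being allowed. Equivalently, its signed turning angles add up to $\pm2\pi$, according to the direction of travel.

\begin{proof}[Proof of Proposition~\ref{pro:cycles}]
Suppose that a cycle has length $p\ge3$, and draw its edges as segments. These are $p$ different diagonals of unit squares. The parity of $x+y$ is constant along the cycle, so it cannot use both diagonals of one square. The segments therefore meet only at common endpoints and, the $p$ vertices being distinct, they form a simple polygon.

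Say it has $\ell$ left turns and $r$ right turns. Each is through a right angle, so $\ell-r=\pm4$. But the increments of $H$ around the cycle add up to zero, so Lemma~\ref{lem:turn} gives $\ell-r=0$, a contradiction.
\end{proof}

\section{Boundedness of paths}\label{sec:bounded}

We now return to random orientations.

\begin{proposition}\label{pro:bounded}
With probability one, $Z$ visits only finitely many vertices.
\end{proposition}

The idea, taken from \cite[Section~4]{CHT}, is that a walker who is sent back from a new column is trapped there with probability $1/2$.

For $k\ge1$, let $\Fr_k=\sigma(U,(V_x)_{x<k})$ and let $A_k$ be the event that $Z$ visits column $k$. The path stopped on its first arrival in that column (the whole path if it never arrives) is determined by $U$ and $(V_x)_{x<k}$. In particular $A_k\in\Fr_k$. On $A_k$, call $(k,S_0)$ the point of arrival and set
\[
S_j=S_0+V_k+\dots+V_{k+j-1},\qquad T=\inf\{j\ge0: U_{S_j}=-1\},
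\]
omitting $k$ from the notation. Given $\Fr_k$, both $U$ and $S_0$ are fixed, and $S$ is a simple symmetric random walk.

\begin{lemma}\label{lem:trap}
For all $k,m\ge1$, almost surely on $A_k$,
\[
\P(A_{k+m}\mid\Fr_k)\le1-\tfrac12\,\P(T<m\mid\Fr_k).
\]
\end{lemma}

\begin{proof}
On $A_k\cap\{T=j\}$, the walker passes successively through $(k,S_0),\dots,(k+j,S_j)$. It enters the last of these vertices by the step $(1,V_{k+j-1})$, also when $j=0$, and leaves it by the step $(-1,V_{k+j})$. If $V_{k+j}=-V_{k+j-1}$, these steps are opposite, so the walker is in a trap and never visits column $k+j+1$.

The event $A_k\cap\{T=j\}$ and the sign $V_{k+j-1}$ are $\Fr_{k+j}$-measurable, while $V_{k+j}$ is independent of $\Fr_{k+j}$. Thus, on $A_k$,
\[
\P(T=j,\ V_{k+j}=-V_{k+j-1}\mid\Fr_k)=\tfrac12\,\P(T=j\mid\Fr_k).
\]
It remains to sum over $0\le j<m$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro:bounded}]
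Let $A=\bigcap_kA_k=\{\sup_nX_n=+\infty\}$. Almost surely some row points left, and a simple symmetric random walk visits every integer, so $T<\infty$ almost surely on $A_k$. Letting $m\to\infty$ in Lemma~\ref{lem:trap} gives $\P(A\mid\Fr_k)\le1/2$ on $A_k$, and this conditional probability vanishes outside $A_k$. On the other hand, by L\'evy's zero--one law, $\P(A\mid\Fr_k)\to\mathbf 1_A$ almost surely as $k\to\infty$. Hence $\P(A)=0$. The law of $\omega$ is invariant under quarter turns about the origin, which settles the other three directions.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{pro:bounded}, the walker almost surely visits some vertex twice. Since its position determines its next step, it then runs around a cycle forever. By Proposition~\ref{pro:cycles}, this cycle has length two.
\end{proof}

The passage to components is the mass transport argument of \cite[Proposition~3]{CHT}, which we write out.

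\begin{proof}[Proof of Theorem~\ref{thm:components}]
By Theorem~\ref{thm:main} and translation invariance, almost surely the path from every vertex $z$ reaches a trap. Let $\tau(z)$ be the first vertex of this path that belongs to a trap. The two ends of an edge lead to the same trap, so every component contains a single trap $\{w,w'\}$ and equals $\tau^{-1}(w)\cup\tau^{-1}(w')$. These sets are almost surely all finite because, for every $w\in\Z^2$,
\[
\E\big[\#\tau^{-1}(w)\big]=\sum_{z\in\Z^2}\P(\tau(z)=w)=\sum_{z\in\Z^2}\P(\tau(0)=w-z)=1.\qedhere
\]
\end{proof}

\section{Tail of the distance reached}\label{sec:tail}

To obtain a rate, we iterate Lemma~\ref{lem:trap} with a finite value of $m$.

\begin{proof}[Proof of Theorem~\ref{thm:tail}]
Put $L=\lceil n^{1/3}\rceil$ and $m=2L^2$. Let $R$ be the event that every set of $L$ consecutive integers in $[-n-L,n+L]$ contains some $y$ with $U_y=-1$. By a union bound,
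\[
\P(R^c)\le(2n+L+2)2^{-L}.
\]
For $k\ge1$, let $B_k$ be the event that $R$ and $A_k$ occur and that $|Y_i|\le n$ up to and including the first arrival in column $k$. Then $B_k\in\Fr_k$ and $B_{k+1}\subset B_k$.

On $B_k$, each of $[S_0-L,S_0-1]$ and $[S_0+1,S_0+L]$ contains the index of a row pointing left. So $T$ is at most the first $j$ with $|S_j-S_0|=L$, whose conditional mean is $L^2$ (gambler's ruin). By Markov's inequality, $\P(T<m\mid\Fr_k)\ge1/2$ on $B_k$, and Lemma~\ref{lem:trap} yields
\[
\P(B_{k+m})\le\P(B_k\cap A_{k+m})\le\tfrac34\,\P(B_k).
\]
Therefore $\P(B_n)\le(3/4)^{\lfloor(n-1)/m\rfloor}$.

If the walker first meets the boundary of $[-n,n]^2$ on its right side, then $R^c$ or $B_n$ occurs. The four sides being symmetric,
\[
\P\Big(\sup_{i\ge0}\|Z_i\|_\infty\ge n\Big)\le4(2n+L+2)2^{-L}+4\,(3/4)^{\lfloor(n-1)/(2L^2)\rfloor}.
\]
Both $L$ and $n/L^2$ are of order $n^{1/3}$, which gives the stated bound.
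\end{proof}

\end{document}
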